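\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=blue]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}^\ell}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\snm}{s_{\mathbf{nm}}}
\newcommand{\ct}{\mathrm{CT}}
\newcommand{\vep}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

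\begin{document}

\title[Cannon--Thurston maps for Anosov foliations: a short proof]
{A short construction of Cannon--Thurston maps for Anosov foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buckminster proved that the leftmost universal circle of an Anosov foliation
with branching in a closed hyperbolic 3-manifold maps continuously and
equivariantly onto the sphere at infinity, compatibly with the continuous
extensions of the leaves. We give a short proof of this theorem. We prescribe
the map on the sections based at nonmarker points and show that it extends by
continuity. The argument needs no compactification of the orbit space, no master
sets, and no classification of limit sections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

When a closed hyperbolic 3-manifold $M$ fibers over the circle, all the lifted
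fibers in $\wt M\cong\HH^3$ share one ideal circle. Cannon--Thurston mapped this
circle continuously and $\pi_1(M)$-equivariantly onto the ideal sphere
$S^2_\infty$ \cite{CT07}. The lifted leaves of a general taut foliation have
ideal circles of their own, and the role of the common circle passes to a
\emph{universal circle}, in the sense of Thurston and Calegari--Dunfield
\cite{CD03}. One would like to know which universal circles also parameterize
sphere-filling curves.

Flows provide one supply of examples. The boundary of the orbit space of a
quasigeodesic pseudo-Anosov flow maps onto $S^2_\infty$, by Frankel \cite{Fra15}
and Fenley \cite{Fen16}. Landry--Minsky--Taylor showed that this boundary is a
universal circle for every almost transverse foliation \cite{LMT24}, and
Fenley--Landry--Taylor showed that the map is compatible with the continuous
extensions of the leaves \cite{FLT26}.

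A different kind of example was found by Buckminster \cite{Buc26}. Its domain is
the \emph{leftmost} universal circle of the weak unstable foliation of a non
$\R$-covered Anosov flow. By Buckminster--Taylor, the action on this circle is
not conjugate to the action on the boundary of the orbit space of that flow
\cite[Theorem B]{BT25}. Our purpose is to give a simpler construction of
Buckminster's map.

\subsection*{Results}
Throughout, $\varphi$ is a non $\R$-covered topological Anosov flow on a closed,
oriented hyperbolic 3-manifold $M$. As in \cite{Buc26}, its weak unstable
foliation $W^u$ is oriented and cooriented. We write $\CC$ for the leftmost
universal circle of $W^u$. Each leaf $\lambda$ of the lifted foliation $\wt W^u$
comes with a monotone map $\pi_\lambda\colon\CC\to\partial_\infty\lambda$ and a
continuous extension $i_\lambda\colon\partial_\infty\lambda\to S^2_\infty$; see
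Section~\ref{sec:background}. We prove the following, which is
\cite[Theorems A and 6.1]{Buc26}.

\begin{thm}[Buckminster]\label{thm:main}
There is a continuous, surjective, $\pi_1(M)$-equivariant map
\[
\ct\colon\CC\to S^2_\infty
\]
such that $\ct(s)=i_\lambda\circ\pi_\lambda(s)$ for every leaf $\lambda$ of
$\wt W^u$ and every $s\in\core(\pi_\lambda)$.
\end{thm}

\subsection*{Proof strategy}
The orbits in a leaf $\mu$ have a common backward endpoint in
$\partial_\infty\mu$, called the nonmarker point, and a common backward endpoint
$e^-(\mu)$ in $S^2_\infty$. Let $\sigma_\mu\in\CC$ be the special section based
at the nonmarker point. We show that the assignment
\[
\sigma_\mu\longmapsto e^-(\mu)
\]
extends continuously to $\CC$.

The reason to use these particular sections is a simple formula. Follow
$\sigma_\mu$ from $\mu$ to another leaf $\lambda$. Then
$i_\lambda(\sigma_\mu(\lambda))=e^-(\kappa)$, where $\kappa$ is the last leaf at
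which the section passed through a nonmarker point. Now suppose that
$\sigma_{\lambda_j}$ and $\sigma_{\mu_j}$ have a common limit $s$, while
$e^-(\lambda_j)$ and $e^-(\mu_j)$ stay far apart. After passing to a
subsequence, the paths from $\lambda_j$ to $\mu_j$ in the leaf space share a
subpath along which $i_\lambda(s(\lambda))$ has to move. The two sequences of
sections run through this subpath in opposite directions. The movement forces
both to meet nonmarker points, after which one is trapped on the left and the
other on the right. So they cannot have the same limit.

Several ideas here come from \cite{Buc26}: sending a special section to the
image of its basepoint, comparing sections that run through a path in opposite
directions, and trapping a section on one side of the nonmarker points (see
Proposition 5.5 there). Our Lemma~\ref{lem:last} takes the place of the perfect
fit argument in \cite[Lemma 5.3]{Buc26}. The proof in \cite{Buc26} first finds a
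base for every point of $\CC$, possibly at an end of the leaf space. It then
obtains continuity from Frankel's extension of the endpoint maps to the
compactified orbit space, the finiteness of master sets, and a theory of
quadrant-local extremality. We use none of these, and no result proved in
\cite{Buc26}. We share with that paper the background recalled in
Section~\ref{sec:background}, notably Fenley's theorem that $\varphi$ is
quasigeodesic and the Buckminster--Taylor description of markers.

\subsection*{Outline of paper}
Section~\ref{sec:background} fixes notation and states the results we quote.
Section~\ref{sec:sections} proves the formula above and carries out the trapping
argument. Section~\ref{sec:proof} finds the shared subpath and deduces
Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Leaf spaces}
Let $\LL$ be the leaf space of $\wt W^u$. It is a simply connected 1-manifold,
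non-Hausdorff by hypothesis, and its orientation tells us which way is up. By an
\defn{interval} in $\LL$ we always mean an embedded one.

The \defn{zigzag path} $[\lambda,\mu]$ consists of $\lambda$, $\mu$, and the
leaves that separate them in $\LL$, ordered from $\lambda$ to $\mu$. It is a
finite succession of compact intervals, some of which may be points. The last
leaf of each interval is nonseparated from the first leaf of the next; the path
\defn{jumps} from the former and \defn{lands} on the latter. The part of a
zigzag path between two of its leaves is again a zigzag path. See \cite{Bar98}
or \cite{CD03}. The description by separation gives
\begin{equation}\label{eq:triangle}
[\lambda,\nu]\subseteq[\lambda,\mu]\cup[\mu,\nu]
\qquad\text{for all }\lambda,\mu,\nu\in\LL.
\end{equation}
A continuous map from $\LL$ to a Hausdorff space identifies nonseparated leaves,
so it carries each zigzag path to an unbroken path.

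\subsection{Anosov flows and foliations}
Since $M$ is atoroidal, $\varphi$ is transitive \cite{Mos92}. Consequently
\emph{every leaf of $W^s$ and of $W^u$ is dense in $M$}; see \cite{Pla72,BM25}.
The orbit space $\orb$ of the lifted flow is a plane with transverse stable and
unstable foliations.

Following \cite{BT25}, we choose $\varphi$ within its orbit equivalence class so
that the leaves of $W^u$ carry hyperbolic metrics in which orbits are geodesics.
The ideal circles $\partial_\infty\lambda$ are the fibers of an oriented circle
bundle $E_\infty\to\LL$. Let $\snm(\lambda)\in\partial_\infty\lambda$ be the
common backward endpoint of the orbits in $\lambda$. This defines a continuous
section $\snm$, the \defn{nonmarker section}. We identify sections with their
images.

\begin{theorem}[{\cite[Theorem C and Section 5]{BT25}}]\label{thm:BT}
Sending each orbit to its forward endpoint in the ideal circle of its unstable
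leaf defines a $\pi_1(M)$-equivariant homeomorphism
$\orb\to E_\infty\ssm\snm$. The images of the stable leaves are exactly the
maximal markers of the Calegari--Dunfield construction.
\end{theorem}

For us, then, a \defn{marker} is the image of a stable leaf. Markers foliate
$E_\infty\ssm\snm$ transversely to the fibers, and each is a section over an
open interval of $\LL$. We need two elementary properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If a marker is defined over all of a nondegenerate compact
interval except for one endpoint $\kappa$, then over that interval it converges
to $\snm(\kappa)$.
\item\label{M2} No marker is defined at two distinct nonseparated leaves.
\end{enumerate}
For \ref{M1}, any other accumulation point in $\partial_\infty\kappa$ would lie
in a foliation chart, and the marker would extend over $\kappa$. Property
\ref{M2} holds because $\orb$ is Hausdorff.

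If a marker $m_0$ is defined over a compact interval $I$, we call
$E_\infty|_I\ssm m_0\cong I\times\R$ the \defn{strip} over $I$ cut along $m_0$.
Its fibers are ordered from left to right. All inequalities between sections
refer to this order.

\subsection{Universal circles}
A continuous section is \defn{admissible} if it crosses no marker. As the
markers form a foliation, this says that a section meeting a marker agrees with
it wherever both are defined. In particular, an admissible section that lies in
a strip at one leaf lies in it throughout. The section $\snm$ is admissible, and
so is a marker extended by an endpoint as in \ref{M1}.

Calegari--Dunfield associate to each $p\in E_\infty$ an admissible
\defn{special section} over $\LL$; see \cite[Section 6]{CD03} and
\cite[Section 3.2]{BT25}. It starts at $p$ and is continued along zigzag paths,
as the leftmost admissible section when moving up and the rightmost when moving
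down. At a jump, it lands on the point to which the markers through the previous
leaf converge. By \ref{M1} and \ref{M2}, that is the nonmarker point.

Write $\sigma_\mu$ for the special section based at $\snm(\mu)$. The
construction gives the following.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The section $\sigma_\mu$ agrees with $\snm$ at $\mu$ and at
every leaf on which a zigzag path from $\mu$ lands.
\item\label{S2} Suppose a zigzag path from $\mu$ runs up through an interval
$[\nu,\nu']$, over which $\sigma_\mu$ and an admissible section $t$ lie in a
common strip. If $\sigma_\mu(\nu)\le t(\nu)$, then $\sigma_\mu\le t$ over
$[\nu,\nu']$. If the path runs down from $\nu$ to $\nu'$, the same holds with
both inequalities reversed.
\end{enumerate}
Indeed, if \ref{S2} failed going up, then $\min(\sigma_\mu,t)$ would be an
admissible continuation lying further left. Reversing the orientations of both
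$\LL$ and the fibers exchanges the two cases and changes no special section.

\begin{theorem}[{\cite[Section 6]{CD03}; see also \cite[Section 3]{BT25}}]
\label{thm:CD}
The special sections complete to a circle $\CC$ on which $\pi_1(M)$ acts by
homeomorphisms, with $g\sigma_\mu=\sigma_{g\mu}$. Points of $\CC$ are admissible
sections over $\LL$, and distinct points are distinct sections. Each evaluation
map $\pi_\lambda(s)=s(\lambda)$ is \defn{monotone}: it is continuous and
surjective, with connected point preimages.
\end{theorem}

The \defn{core} of $\pi_\lambda$ is the set of points near which $\pi_\lambda$
is not constant. It contains every point that is a full preimage. No arc of
$\CC$ is collapsed by all the $\pi_\lambda$, so the union of the cores is dense.

\subsection{Quasigeodesic flows}
\begin{theorem}[Fenley \cite{Fen22}]\label{thm:Fenley}
The flow $\varphi$ is quasigeodesic. For each $\lambda\in\LL$, the inclusion
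$\lambda\to\HH^3$ extends continuously to $\lambda\cup\partial_\infty\lambda$,
giving a map $i_\lambda\colon\partial_\infty\lambda\to S^2_\infty$.
\end{theorem}

For a quasigeodesic flow on a closed hyperbolic 3-manifold, the lifted orbits
lie at uniformly bounded Hausdorff distance from geodesics, and their endpoints
vary continuously \cite{Cal06}. Backward endpoints therefore give a continuous,
equivariant map
\[
e^-\colon\LL\to S^2_\infty.
\]
Let $i\colon E_\infty\to S^2_\infty$ be the map that restricts to $i_\lambda$ on
each fiber. We only use its continuity on single fibers. We have
$i\circ\snm=e^-$. Also, $i$ is constant on each marker, since the orbits in a
stable leaf are forward asymptotic. For a section $s$, put
\[
\wh s=i\circ s\colon\LL\to S^2_\infty.
\]
If $s_j\to s$ in $\CC$, then $\wh s_j\to\wh s$ pointwise, because $\pi_\lambda$
and $i_\lambda$ are continuous. We use the unit ball model of $\HH^3$, and
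measure distances and diameters in the Euclidean metric.

\section{Sections based at nonmarker points}\label{sec:sections}

\subsection{Leaving the nonmarker section}
We begin with the formula for $\wh\sigma_\mu$.

\begin{lemma}\label{lem:last}
Let $\kappa$ be the last leaf of $[\mu,\lambda]$ at which $\sigma_\mu$ meets
$\snm$. Then $\wh\sigma_\mu$ is constant on $[\kappa,\lambda]$, with value
$e^-(\kappa)$. In particular,
$\wh\sigma_\mu(\lambda)\in e^-([\mu,\lambda])$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\mu$. By \ref{S1}, $\kappa$ exists and $[\kappa,\lambda]$
is an interval. We have $\wh\sigma(\kappa)=e^-(\kappa)$, so assume
$\kappa\neq\lambda$, and by symmetry assume $\kappa<\lambda$. Over
$(\kappa,\lambda]$ the section $\sigma$ follows a single marker, so $\wh\sigma$
is constant there. To find the constant we may move $\lambda$ toward $\kappa$,
and so assume that some marker $m_0$ is defined over $[\kappa,\lambda]$. In the
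strip cut along $m_0$, \ref{S2} gives $\sigma<\snm$ over $(\kappa,\lambda]$.

For $p<\snm(\kappa)$ in the fiber over $\kappa$, let $m_p$ be the marker through
$p$. It is confined between $m_0$ and $\sigma$, so by \ref{M1} it is defined
over all of $[\kappa,\lambda]$. As $p$ increases to $\snm(\kappa)$, the points
$m_p(\lambda)$ increase to some $q\le\sigma(\lambda)$. The marker $m$ through
$q$ satisfies $m_p\le m\le\sigma$ for all $p$. Hence it is defined over
$(\kappa,\lambda]$ and converges to $\snm(\kappa)$. Now \ref{S2} gives
$\sigma\le m$, so $q=\sigma(\lambda)$. By continuity of $i_\lambda$ and
$i_\kappa$,
\[
\wh\sigma(\lambda)=\lim_p i_\lambda(m_p(\lambda))=\lim_p i_\kappa(p)
=e^-(\kappa).\qedhere
\]
\end{proof}

Call a leaf $\kappa$ a \defn{left exit} if some marker, defined over an interval
$(\kappa,\kappa']$ above $\kappa$, converges to $\snm(\kappa)$ from the left of
$\snm$. Branching supplies many of these. Since $\LL$ is not Hausdorff, it
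contains two nonseparated leaves. Reversing both orientations if necessary, we
assume from now on that they are approached by common leaves from above.

\begin{lemma}\label{lem:exit}
Left exits are dense in $\LL$.
\end{lemma}

\begin{proof}
Let $\kappa_1\ne\kappa_2$ and $\lambda$ be leaves with
$\kappa_1,\kappa_2<\lambda$ and $(\kappa_1,\lambda]=(\kappa_2,\lambda]$. After
lowering $\lambda$, choose markers $m_1$ and $m_2$ defined over
$[\kappa_1,\lambda]$ and $[\kappa_2,\lambda]$ respectively. They are distinct by
\ref{M2}. Number the leaves so that $m_1,m_2,\snm$ occur in this cyclic order
from left to right. In the strip over $[\kappa_1,\lambda]$ cut along $m_1$ we
then have $m_2<\snm$, and $m_2$ converges to $\snm(\kappa_1)$ by \ref{M1} and
\ref{M2}. So $\kappa_1$ is a left exit. Its $\pi_1(M)$-translates are left exits
too, and they are dense because every leaf of $W^u$ is dense.
\end{proof}

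\subsection{Running through a path in both directions}
The next proposition is the heart of the proof.

\begin{proposition}\label{prop:constant}
Suppose $\alpha_j=\sigma_{\lambda_j}$ and $\beta_j=\sigma_{\mu_j}$ converge to
the same point $s\in\CC$. If a zigzag path $\gamma$ is an oriented subpath of
$[\lambda_j,\mu_j]$ for every $j$, then $\wh s$ is constant on $\gamma$.
\end{proposition}

\begin{proof}
Suppose $\gamma$ jumps from $\nu$ to $\nu'$. By \ref{S1}, each $\alpha_j$ meets
$\snm$ at $\nu'$ and each $\beta_j$ meets $\snm$ at $\nu$. So
$\wh s(\nu)=e^-(\nu)=e^-(\nu')=\wh s(\nu')$. We may therefore assume that
$\gamma$ is an interval and, exchanging the two sequences if necessary, that it
runs up. Thus $\alpha_j$ is leftmost going up $\gamma$, and $\beta_j$ is
rightmost going down.

We first show that $\wh s$ is continuous on $\gamma$. Let $\nu<\nu'$ be leaves
of $\gamma$. A section that avoids $\snm$ over $[\nu,\nu']$ follows one marker
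there, and $i$ is constant along it. Since $\wh\alpha_j$ and $\wh\beta_j$
converge pointwise to $\wh s$, we obtain:
\begin{equation}\label{eq:meet}
\text{if }\wh s(\nu)\ne\wh s(\nu'),\text{ then }\alpha_j\text{ and }\beta_j
\text{ meet }\snm\text{ over }[\nu,\nu']\text{ for all large }j.
\end{equation}
In that case Lemma~\ref{lem:last} puts $\wh\alpha_j(\nu')$ and
$\wh\beta_j(\nu)$ in the compact set $e^-([\nu,\nu'])$, which then contains
their limits $\wh s(\nu')$ and $\wh s(\nu)$. So in all cases
\[
|\wh s(\nu)-\wh s(\nu')|\le\diam e^-([\nu,\nu']),
\]
and $\wh s$ is continuous because $e^-$ is.

Now suppose that $\wh s$ is not constant on $\gamma$. Then it fails to be
locally constant at some leaf. Choose a marker $m_0$ that is defined at this
leaf and misses $s$. It is defined over an interval
$[\nu_0,\nu_3]\subseteq\gamma$ with $\wh s(\nu_0)\ne\wh s(\nu_3)$. The strip cut
along $m_0$ contains $s$, and so contains $\alpha_j$ and $\beta_j$ for large
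$j$. Being continuous, $\wh s$ takes some third value on this interval, and so
we can choose $\nu_0<\nu_1<\nu_2<\nu_3$ with
\[
\wh s(\nu_0)\ne\wh s(\nu_1)\qquad\text{and}\qquad
\wh s(\nu_2)\ne\wh s(\nu_3).
\]
By \eqref{eq:meet}, for large $j$ the section $\alpha_j$ meets $\snm$ over
$[\nu_0,\nu_1]$ and $\beta_j$ meets $\snm$ over $[\nu_2,\nu_3]$. By \ref{S2},
\[
\alpha_j\le\snm\le\beta_j\qquad\text{over }[\nu_1,\nu_2].
\]
Lemma~\ref{lem:exit} gives an interval $[\kappa,\kappa']\subset(\nu_1,\nu_2)$
and a marker $m<\snm$ over $(\kappa,\kappa']$ converging to $\snm(\kappa)$.
Applying \ref{S2} once more, we find
\[
\alpha_j(\kappa')\le m(\kappa')<\snm(\kappa')\le\beta_j(\kappa')
\]
for all large $j$. This is impossible, since both outer terms converge to the
point $s(\kappa')$ of the strip.
\end{proof}

\section{Proving the main theorem}\label{sec:proof}

\subsection{Well-definedness}
To apply Proposition~\ref{prop:constant} to sequences of leaves that may escape
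in $\LL$, we need a substitute for compactness. It comes from the familiar fact
that distant quasigeodesics look small, which also underlies \cite{CT07} and
\cite{Fra15}.

\begin{lemma}\label{lem:finite}
For every $\vep>0$, the leaf space can be partitioned into finitely many sets so
that $\diam e^-([\lambda,\mu])<\vep$ whenever $\lambda$ and $\mu$ lie in the
same set.
\end{lemma}

\begin{proof}
Fix $0<r<\min(1,\vep/9)$, and let $\omega$ be the leaf through the origin of
$\HH^3$. Since orbits are uniformly close to geodesics, there is a compact ball
$K\subset\HH^3$ about the origin such that every orbit missing $K$ has diameter
less than $r$. A leaf $\nu$ missing $K$ is therefore contained in the closed
Euclidean ball $B$ of radius $r$ about $e^-(\nu)$.

Suppose such a leaf $\nu$ lies on $[\lambda,\omega]$, so that it equals
$\lambda$ or separates $\lambda$ from $\omega$. The set $\HH^3\ssm B$ is
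connected, contains the origin, and misses $\nu$. Hence it misses $\lambda$, and
$|e^-(\lambda)-e^-(\nu)|\le r$.

Given any $\lambda$, let $\lambda^*$ be the first leaf of $[\lambda,\omega]$
with $|e^-(\lambda)-e^-(\lambda^*)|=2r$, or $\omega$ if there is none. By the
previous paragraph $\lambda^*$ meets $K$, and by construction
$\diam e^-([\lambda,\lambda^*])\le4r$. Since $K$ is compact, the leaves meeting
$K$ are covered by finitely many open intervals $J$ with $\diam e^-(J)<r$.
Assign to each $\lambda$ one such interval containing $\lambda^*$. If $\lambda$
and $\mu$ are assigned the same interval, then \eqref{eq:triangle} gives
$\diam e^-([\lambda,\mu])\le4r+r+4r<\vep$.
\end{proof}

\begin{proposition}\label{prop:wd}
Suppose $\sigma_{\lambda_j}$ and $\sigma_{\mu_j}$ converge to the same point
$s\in\CC$. If $e^-(\lambda_j)\to x$ and $e^-(\mu_j)\to y$, then $x=y$.
\end{proposition}

\begin{proof}
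Suppose not, and let $\vep=|x-y|/5$. By Lemma~\ref{lem:finite}, we can pass to a
subsequence so that $e^-([\lambda_1,\lambda_j])$ and $e^-([\mu_1,\mu_j])$ have
diameter less than $\vep$ for all $j$. These sets lie in the interiors of the
closed balls $P$ and $Q$ of radius $\vep$ about $e^-(\lambda_1)$ and
$e^-(\mu_1)$, respectively. As $x\in P$ and $y\in Q$, the balls are disjoint.

Let $\nu$ be the first leaf of $[\lambda_1,\mu_1]$ with
$e^-(\nu)\in\partial P$, and let $\nu'$ be the last with
$e^-(\nu')\in\partial Q$. Neither lies on $[\lambda_1,\lambda_j]$ or on
$[\mu_j,\mu_1]$. So by \eqref{eq:triangle}, both lie on $[\lambda_j,\mu_j]$.
Again by \eqref{eq:triangle},
\[
e^-([\lambda_j,\nu])\subseteq P\qquad\text{and}\qquad
e^-([\mu_j,\nu'])\subseteq Q.
\]
In particular $\nu$ precedes $\nu'$ on $[\lambda_j,\mu_j]$ for every $j$, and
Proposition~\ref{prop:constant} gives $\wh s(\nu)=\wh s(\nu')$. On the other
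hand, Lemma~\ref{lem:last} gives $\wh\sigma_{\lambda_j}(\nu)\in P$ and
$\wh\sigma_{\mu_j}(\nu')\in Q$. In the limit, $\wh s(\nu)\in P$ and
$\wh s(\nu')\in Q$, a contradiction.
\end{proof}

\subsection{Continuity and cores}
It remains to take a closure and check that it is defined on the whole circle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the compact, $\pi_1(M)$-invariant set
\[
G=\overline{\{(\sigma_\mu,e^-(\mu))\mid\mu\in\LL\}}\subseteq\CC\times S^2_\infty.
\]
By Proposition~\ref{prop:wd}, $G$ projects injectively to $\CC$. It is therefore
the graph of a continuous, equivariant map $\ct\colon X\to S^2_\infty$, where
$X\subseteq\CC$ is closed.

Let $\kappa$ be a left exit. By \ref{S2}, $\sigma_\kappa$ lies strictly to the
left of $\snm$ just above $\kappa$, so it follows a marker $m$ there. Being
admissible, it contains all of $m$. By Lemma~\ref{lem:last}, the value of $i$ on
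$m$ is $e^-(\kappa)=\ct(\sigma_\kappa)$.

Fix a leaf $\lambda$. Since every leaf of $W^s$ is dense, the translates of $m$
meet $\partial_\infty\lambda$ in a dense set $D$. If $p\in D$ lies on $gm$, then
the section $t_p=\sigma_{g\kappa}\in X$ satisfies
\begin{equation}\label{eq:dense}
\pi_\lambda(t_p)=p\qquad\text{and}\qquad\ct(t_p)=i_\lambda(p).
\end{equation}
Now let $s\in\core(\pi_\lambda)$, and let $U$ be an open arc containing $s$. The
set $\pi_\lambda(U)$ has nonempty interior, so it contains a point $p\in D$ that
is not the image of an endpoint of $U$. The connected set $\pi_\lambda^{-1}(p)$
then lies in $U$, and so $t_p\in U$. Thus $s$ is a limit of sections $t_p$. It
follows that $s\in X$, and \eqref{eq:dense} gives
$\ct(s)=i_\lambda\circ\pi_\lambda(s)$ by continuity.

The union of the cores is dense and $X$ is closed, so $X=\CC$. Finally, the
image of $\ct$ is a nonempty, closed, invariant subset of $S^2_\infty$. The
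action of $\pi_1(M)$ on $S^2_\infty$ is minimal, so $\ct$ is surjective.
\end{proof}

\begin{remark}
The proof shows that the sections $\sigma_\mu$ are dense in $\CC$. The map of
\cite{Buc26} also sends $\sigma_\mu$ to $e^-(\mu)$, so it coincides with the one
constructed here.
\end{remark}

\end{document}
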